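# Implicit Approximate Voronoi Diagrams: Half the Exponent with Query Time Polynomial in the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ weighted sites in $\mathbb R^d$, an approximate Voronoi diagram assigns to every point a site whose weighted distance is within a factor $1+\varepsilon$ of the minimum. The known diagrams with query time polynomial in $d$ have about $\varepsilon^{-(d-1)}$ cells per site. The known structures with about $\varepsilon^{-d/2}$ words per site have query bounds exponential in $d$.

We give a deterministic structure of size $n(C/\varepsilon)^{d/2}$, for an absolute constant $C$, with query time
$$O\big(d\log n+d^2+\min\{d/\varepsilon,\ d^4\log(1/\varepsilon)\}\big).$$
Its construction time is near-linear in $n$. We also prove that explicit diagrams cannot achieve this size. In high dimension they need $n(c/\varepsilon)^d$ cells, even for unit weights and any cell shapes of subexponential VC-dimension. Our method further answers approximate membership queries for every convex body in $O(d^4\log(d/\varepsilon))$ time with $(C/\varepsilon)^{(d-1)/2}$ words. This size is optimal up to $C$ and the word length.

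The key ingredient is a table of the proximal map of a convex function on a grid of width $\sqrt\varepsilon$. Each lookup yields either the answer or a cutting plane that directs the next lookup.

## 1 Introduction

Voronoi diagrams encode which of $n$ given sites is closest to each point of space. In the multiplicatively weighted version, every site $s\in S\subset\mathbb R^d$ has a weight $w_s>0$, and its distance to $x$ is $d_s(x)=\|x-s\|/w_s$. The exact diagram can have quadratic size already in the plane [9]. One therefore asks for an *$\varepsilon$-nearest neighbor* ($\varepsilon$-NN) of a query $q$, which is a site $s$ with $d_s(q)\le(1+\varepsilon)\min_{s'}d_{s'}(q)$.

Two approaches give linear space and logarithmic query time. The first subdivides space into cubes. For weighted sites, Gudmundsson, Seybold and Wong [15] obtain $2^{O(d)}n\log(1/\varepsilon)/\varepsilon^{d-1}$ cells and query time $O(d\log n+d^2\log(1/\varepsilon))$. The second uses convex approximation, which reduces the exponent of $1/\varepsilon$ to $d/2$ [5, 1]. Its queries scan the neighbors of an ellipsoid in a covering, and the resulting bounds grow exponentially with $d$.

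**Importance of the dependence on the dimension.** We consider two problems in which this dependence is decisive.

(i) **Nearest neighbors when $d$ grows.** Dimension reduction leaves the range $d=O(\log(n)/\varepsilon^2)$. A factor $2^{O(d)}$ in the size is polynomial in $n$ throughout this range, for fixed $\varepsilon$. The same factor in the query time can exceed the cost of scanning all sites. This is a main argument for cubes in [15], and the larger exponent has been their price.

(ii) **Membership in a convex body.** A convex body can be approximated within a factor $1+\varepsilon$ by a polytope of size $2^{O(d)}/\varepsilon^{(d-1)/2}$ [23, 6]. Search structures with this dependence on $\varepsilon$ have been designed for constant $d$ [5, 2]. To our knowledge, none has query time polynomial in $d$.

We use the notation of [15]: $O$ hides absolute constants, and $O_d$ hides factors $2^{O(d)}$. We write $O_D$ for bounds that treat $d$ as a constant.

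**Contribution and Paper Organization.** In Section 3, we show that the exponent $d/2$ is compatible with query time polynomial in $d$. Our main result, Theorem 9, is a structure of size $O_d(n/\varepsilon^{d/2})$ for weighted sites. For $\varepsilon\ge1/d$, its query time is $O(d\log n+d^2)$, which is within the bound for cubes. The dependence on $d$ is new even for unit weights. For weighted sites, the theorem also removes a factor $\log(1/\varepsilon)$ from the size in [1] and supplies a construction algorithm, which was left open there. A second version becomes smaller than the first once $d$ is much larger than $\log n$.

The structure never locates the query in a cell of the final diagram. Section 4 shows why. If $\varepsilon^2d\ge24\ln d$, every explicit diagram with simple cells needs $n(c/\varepsilon)^d$ of them. For a small constant $\varepsilon$, our structure is thus exponentially smaller in $d$ than all such diagrams.

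In Section 5, we apply the method to arbitrary convex bodies. In particular, every norm on $\mathbb R^d$ can be evaluated within a factor $1+\varepsilon$, in polynomial time, from a table of essentially optimal size.

We do not claim that the exponent $d/2$ is optimal for nearest-neighbor search. See Table 1 for a comparison and Appendix A for related work.

| Source | Sites | Size | Query time |
|---|---|---|---|
| [5] | unit weights | $O_D(n/\varepsilon^{d/2})$ | $O_D(\log\frac n\varepsilon)$ |
| [1] | weighted | $O_D(n\log(\frac1\varepsilon)/\varepsilon^{d/2})$ | $O_D(\log\frac n\varepsilon)$ |
| [15] | weighted | $O_d(n\log(\frac1\varepsilon)/\varepsilon^{d-1})$ | $O(d\log n+d^2\log\frac1\varepsilon)$ |
| Theorem 9(a) | weighted | $O_d(n/\varepsilon^{d/2})$ | $O(d\log n+d^2+\min\{\frac d\varepsilon,d^4\log\frac1\varepsilon\})$ |
| Theorem 9(b) | weighted | $O_d\big(n(1+\frac{\ln n}{\varepsilon^2d})^{(d+1)/4}\big)$ | $O(d\log n+d^2+d^{3/2}/\varepsilon)$ |

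*Table 1. Structures for $\varepsilon$-NN queries with query time logarithmic in $n$.*

## 2 Preliminaries

Let $B$ be the Euclidean unit ball, and let $\varepsilon\in(0,1/2]$. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences. We assume that $n\ge2$ and that the sites are distinct. We use the real RAM with square roots and the usual quadtree operations (floor, logarithm and bit operations). Size is counted in words.

A *canonical cube* is a set $2^j(v+[0,1)^d)$ with $j\in\mathbb Z$ and $v\in\mathbb Z^d$. Canonical cubes are intervals in the $z$-order, in which two points can be compared in $O(d)$ time [17, Ch. 2]. After sorting, we can therefore find the smallest of $N$ canonical cubes that contains a point in $O(d\log N)$ time. Similarly, a balanced search tree reports a heaviest site and the bounding box of the sites in a canonical cube in $O(d\log n)$ time.

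We also use the bound on spherical caps [10]. If $u\in\mathbb R^d$ is a uniformly random unit vector, $x\in B$ and $t>0$, then
$$\Pr[\langle u,x\rangle>t]\le e^{-t^2d/2}.\tag{1}$$

### 2.1 Grid Tables, Cuts, and the Ellipsoid Method

The *$\delta$-grid* is the tiling by half-open axis-parallel cubes of *diameter* $\delta$.

**Lemma 1 (Grid tables).** *A compact convex set $Z$ meets $O_d(\operatorname{Vol}(Z+\delta B)/\operatorname{Vol}(\delta B))$ cubes of the $\delta$-grid. With $O(d)$ extra words per cube, one can store a record for each of these cubes. The record of the cube containing a given point is then found, or reported missing, in $O(d)$ time.*

*Proof.* The cubes lie in $Z+\delta B$ and have volume $(\delta/\sqrt d)^d$, while $\operatorname{Vol}(B)\le(2\pi e/d)^{d/2}$. Store their integer coordinates in a trie of depth $d$. By convexity, the values that extend a given prefix form an interval, so each trie node can be an array. ∎

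Suppose that we search for an unknown point $p^*$. A vector $a\ne0$ is a *$\delta$-cut* at a guess $g$ if $\langle a,p^*-g\rangle\ge\delta\|a\|$.

**Lemma 2 (Search with cuts).** *Suppose that an oracle returns a vector for each guess, and that this vector is a $\delta$-cut unless the guess is* good. *Let an ellipsoid $E\supseteq p^*+\delta B$ and a bound $M\ge\operatorname{Vol}(E)/\operatorname{Vol}(\delta B)$ be given. Then one can generate $O(1+d\log M)$ guesses, in $O(d^2)$ time each, of which at least one is good.*

*Proof.* This is the ellipsoid method [14]. Guess the center $g$ of $E$, and stop if the oracle returns $a=0$. Otherwise, replace $E$ by the smallest ellipsoid containing $\{v\in E:\langle a,v-g\rangle\ge0\}$. The volume is multiplied by at most $e^{-1/(2d+2)}$. Until a good guess occurs, $E$ contains $p^*+\delta B$. ∎

The algorithm does not need to recognize the good guess.

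## 3 Small Search Structures using the Proximal Map

Let $f:\mathbb R^d\to\mathbb R$ be convex. We index a tangent of $f$ by the sum of its point of tangency and its gradient.

**Definition 3 (Entries).** An affine function $\ell\le f$ with gradient $p$ is an *$\eta$-entry for $z$* if the point $x=z-p$ satisfies $f(x)-\ell(x)\le\eta$.

Every $z$ has a $0$-entry. Indeed, the minimizer $x$ of $f(x)+\frac12\|x-z\|^2$, called the *proximal point* of $z$, has the subgradient $z-x$ [21, 22].

A query $q$ would like to read the entry for $q+p^*$, where $p^*$ is a subgradient at $q$. Since it does not know $p^*$, it tries a guess $g$. The next lemma shows that every wrong guess gives progress. A rounding error of $\delta$ in the index costs only $\delta^2$ in the value.

**Lemma 4 (Answer or cut).** *Let $p^*$ be a subgradient of $f$ at $q$, let $\delta>0$, and let $\|z-(q+g)\|\le\delta$. Let $\ell$ be an $\eta$-entry for $z$ with gradient $p$, and put $a=q-z+p$. If $f(q)-\ell(q)\ge\eta+\delta^2$, then $a$ is a $\delta$-cut at $g$, and*
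$$\|g+a-p^*\|^2\le\|g-p^*\|^2-\delta^2 .$$

*Proof.* Let $x=z-p=q-a$. Then
$$\ell(q)-\langle p,a\rangle+\eta=\ell(x)+\eta\ \ge\ f(x)\ \ge\ f(q)-\langle p^*,a\rangle ,$$
so $\langle a,p^*-p\rangle\ge\delta^2$. Moreover, $p-g=a+(z-q-g)$, so $\langle a,p-g\rangle\ge\|a\|^2-\delta\|a\|$. Adding the two inequalities gives
$$\langle a,p^*-g\rangle\ \ge\ \delta^2-\delta\|a\|+\|a\|^2=\delta\|a\|+(\delta-\|a\|)^2 .$$
The right side is positive, so $a\ne0$, and $a$ is a $\delta$-cut. Expanding the square gives
$$\|g+a-p^*\|^2\le\|g-p^*\|^2-\delta^2-(\delta-\|a\|)^2.\qquad∎$$

We turn the lemma into a data structure for upper envelopes.

**Theorem 5 (Proximal tables).** *Let $f_1,\dots,f_k$ be differentiable convex functions on $\mathbb R^d$ whose values and gradients take $O(d)$ time to compute, and let $f=\max_if_i$. Suppose that all gradients lie in a compact convex set $G$ with $0\in G\subseteq RB$, where $R\ge1$. For $\delta\in(0,1]$, there is a table of size*
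$$O_d\big(\operatorname{Vol}(B+G)/\operatorname{Vol}(\delta B)\big)$$
*that, given $q\in B$, returns an index $i$ with $f_i(q)\ge f(q)-2\delta^2$ in $O(d^2+dR^2/\delta^2)$ time.*

*If $G=B$, a query can also be answered in $O(d^4\log(2/\delta))$ time, and the table can be built in $O_d(k/\delta^{d+4})$ time.*

*Proof.* **The table.** Apply Lemma 1 to $Z=2B+G$. The size bound follows from $Z+\delta B\subseteq3(B+G)$. For the center $z$ of each cube, we store a $\delta^2$-entry $\ell$ that is a convex combination of tangents of at most $d+2$ functions $f_i$. We also store their indices.

We find $\ell$ by the Frank–Wolfe method [13]. Start with the tangent at $z$ of a function that attains $f(z)$. The potential $\Phi(\ell)=\ell(z)-\frac12\|\nabla\ell\|^2$ is initially at least $f(z)-R^2/2$, and it never exceeds $f(z)$.

Suppose that $x=z-\nabla\ell$ has $f(x)-\ell(x)>\delta^2$. Let $\ell'$ be the tangent at $x$ of a function that attains $f(x)$. Replace $\ell$ by $(1-\theta)\ell+\theta\ell'$, where $\theta=\delta^2/(4R^2)$. The potential increases by
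$$\theta\big(\ell'(x)-\ell(x)\big)-\tfrac{\theta^2}{2}\|\nabla\ell'-\nabla\ell\|^2\ \ge\ \theta\delta^2-2\theta^2R^2=\frac{\delta^4}{8R^2}.$$
So the method stops after at most $4R^4/\delta^4$ steps. Affine functions form a space of dimension $d+1$, so Carathéodory's reduction keeps at most $d+2$ tangents in the combination. A step takes $O(dk+d^3)$ time, which gives the construction bound.

**Queries.** Fix a subgradient $p^*\in G$ of $f$ at $q$. For a guess $g$, read the entry $\ell$ of the cube containing $q+g$. Let $z$ be the center of this cube, and compute $a=q-z+\nabla\ell$. Call $g$ good if $f(q)-\ell(q)<2\delta^2$.

Start with $g=0$ and repeat $g\leftarrow g+a$. Since $g+a=\nabla\ell+(q+g-z)\in G+\delta B$, every lookup stays in $Z$. By Lemma 4, one of the first $\lfloor R^2/\delta^2\rfloor+1$ guesses is good. Each guess takes $O(d)$ time.

If $G=B$, we may instead use Lemma 2 with $E=2B$. For $\|g\|\le2$, the point $q+g$ lies in $Z$, and Lemma 4 provides the oracle. For $\|g\|>2$, the vector $-g$ is a $\delta$-cut, because $\langle-g,p^*-g\rangle\ge\|g\|(\|g\|-1)$. This takes $O(d^2\log(2/\delta))$ guesses of $O(d^2)$ time each.

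In both cases, take the entry with the largest $\ell(q)$ among those read. Return the best of its at most $d+2$ functions at $q$. Its value is at least $\ell(q)>f(q)-2\delta^2$. ∎

### 3.1 Sites that are Separated from the Queries

Weighted distances become convex functions after a change of sign and the addition of a common quadratic, as in the convexification of [1]. An inversion lets one table serve the entire exterior of a ball.

**Lemma 6 (Separated sites).** *Consider $k\le n$ weighted sites, a point $o$ and a radius $\rho>0$. Suppose that the queries lie within distance $\rho$ of $o$ and the sites at distance at least $8\rho$, or vice versa. Then $\varepsilon$-NN queries can be answered with either of the following bounds.*

*(a) Size $O_d(\varepsilon^{-d/2})$, query time $O(d^2+\min\{d/\varepsilon,\ d^4\log(1/\varepsilon)\})$, and construction time $O_d(k/\varepsilon^{d/2+2})$.*

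*(b) Size $O_d\big((1+\frac{\ln n}{\varepsilon^2d})^{(d+1)/4}\big)$ and query time $O(d^2+d^{3/2}/\varepsilon)$.*

*Proof.* Let $o=0$, and denote the sites by $s_i$ and their weights by $w_i$. We reduce both cases to minimizing
$$\phi_i(x)=\lambda_i\big(1-2\langle b_i,x\rangle+\|b_i\|^2\|x\|^2\big),\qquad x\in B,\quad\|b_i\|\le\tfrac18 .$$

- If the sites are far, scale to $\rho=1$. Set $x=q$, $b_i=s_i/\|s_i\|^2$ and $\lambda_i=\|s_i\|^2/w_i^2$. Then $d_{s_i}(q)^2=\phi_i(x)$.
- If the queries are far, scale to $\rho=1/8$. Set $x=q/\|q\|^2$, $b_i=s_i$ and $\lambda_i=1/w_i^2$. Then $d_{s_i}(q)^2=\|q\|^2\phi_i(x)$.

Normalize so that $\min_i\lambda_i=1$. On $B$ we have $(7/8)^2\lambda_i\le\phi_i\le(9/8)^2\lambda_i$. Since $(9/7)^2<2$, we may discard all sites with $\lambda_i>2$. Also $\min_i\phi_i>1/2$. An additive error $\varepsilon$ in $\min_i\phi_i$ therefore changes the distance by a factor of at most $\sqrt{1+2\varepsilon}\le1+\varepsilon$.

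(a) Let $h(x)=\|x\|^2$ on $B$ and $h(x)=2\|x\|-1$ outside $B$. Define
$$f_i(x)=\big(\tfrac1{32}-\lambda_i\|b_i\|^2\big)h(x)+2\lambda_i\langle b_i,x\rangle-\lambda_i .$$
Since $\lambda_i\|b_i\|^2\le1/32$, these functions are convex. Their gradients have norm at most $\frac1{16}+\frac12<1$. On $B$ we have $f_i(x)=\|x\|^2/32-\phi_i(x)$. Apply Theorem 5 with $G=B$ and $\delta^2=\varepsilon/2$.

(b) Lift $x$ to $y=(x,\|x\|^2)/\sqrt2$, which lies in the unit ball of $\mathbb R^{d+1}$. Then $-\phi_i(x)=\langle v_i,y\rangle-\lambda_i$, where $v_i=\sqrt2\,\lambda_i(2b_i,-\|b_i\|^2)$ has norm less than $1$. Apply Theorem 5 to the functions $R(\langle v_i,y\rangle-\lambda_i)$, with
$$R=\max\Big\{1,\sqrt{\tfrac{d+1}{\ln n}}\Big\},\qquad G=R\operatorname{conv}(\{0\}\cup\{v_i\}_i),\qquad\delta^2=\min\{1,R\varepsilon/2\}.$$
The error in $\phi_i$ is at most $2\delta^2/R\le\varepsilon$.

By (1) and a union bound, the spherical mean of the support function of $G$ is at most $R\min\{1,C\sqrt{\ln(n)/(d+1)}\}\le C$. Urysohn's inequality [24] says that a convex body has at most the volume of the ball with the same mean width. Hence $\operatorname{Vol}(B+G)=O_d(\operatorname{Vol}(B))$, and the size is $O_d(\delta^{-(d+1)})$. The claimed bounds follow from $\delta^{-4}\le1+4\ln(n)/(\varepsilon^2d)$ and $R^2/\delta^2=O(d+\sqrt d/\varepsilon)$. ∎

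### 3.2 Assembling the Search Structure from Tables

It remains to split the sites, for each query, into a far group and a tight cluster. Decompositions of this kind are standard [8]. We define one whose size is single-exponential in $d$.

For a canonical cube $Q$ of diameter $r(Q)$, let $N(Q)$ be the union of the canonical cubes of the same size at distance less than $4r(Q)$ from $Q$. Put $S(Q)=S\cap N(Q)$. Note that $Q'\subseteq Q$ implies $N(Q')\subseteq N(Q)$. Let $o(Q)$ and $\rho(Q)$ be the center and the diameter of the bounding box of $S(Q)$, with $\rho(Q)=0$ if $|S(Q)|\le1$.

We build a tree of canonical cubes. Translate the input so that some canonical cube contains the ball of radius $8\rho$ around $o$, where $o$ and $\rho$ refer to the bounding box of all sites. This cube is the root. A node $Q$ with $\rho(Q)=0$ is a leaf. Otherwise, let $r'$ be the largest diameter of a canonical cube with $r'\le\min\{\rho(Q),r(Q)/2\}$. The children of $Q$ are its canonical subcubes of diameter $r'$ that meet the ball of radius $8\rho(Q)$ around $o(Q)$.

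The *node of a query* $q$ is the smallest node containing $q$, or the root if there is none. By construction, this node $Q$ satisfies
$$\rho(Q)=0\qquad\text{or}\qquad\|q-o(Q)\|>8\rho(Q).\tag{2}$$
We prove the next two lemmas in Appendix B.

**Lemma 7 (Tree size).** *The tree has $O_d(n)$ nodes. If $Q'$ is a child of $Q$, then every site of $S(Q)$ is within distance $18r(Q')$ of every point of $Q'$.*

**Lemma 8 (Short lists).** *In $O_d(n\log(n)/\varepsilon^{2d})$ time, one can compute the tree and, for each node $Q$, two lists $I(Q)$ and $F(Q)$ of $O_d(\varepsilon^{-d})$ sites with the following properties.*

- *The sites of $I(Q)$ are within distance $\rho(Q)$ of $o(Q)$.*
- *The list $F(Q)$ is disjoint from $S(Q)$.*
- *The set $I(Q)\cup F(Q)$ contains an $\varepsilon$-NN of every query whose node is $Q$.*

Combining the lists with Lemma 6 gives our main result.

**Theorem 9.** *Let $d\ge1$ and $\varepsilon\in(0,1/2]$. For any $n$ weighted sites in $\mathbb R^d$, there are deterministic structures that return an $\varepsilon$-NN of every query point, with the following bounds.*

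*(a) Size $O_d(n/\varepsilon^{d/2})$, construction time $O_d(n\log(n)/\varepsilon^{2d+2})$, and query time*
$$O\big(d\log n+d^2+\min\{d/\varepsilon,\ d^4\log(1/\varepsilon)\}\big).$$

*(b) Size $O_d\big(n(1+\frac{\ln n}{\varepsilon^2d})^{(d+1)/4}\big)$ and query time $O(d\log n+d^2+d^{3/2}/\varepsilon)$.*

*Proof.* Use Lemmas 6 and 8 with parameter $\varepsilon/3$. For each node $Q$, we build up to two tables.

The cube $Q$ lies in a ball of radius $r(Q)/2$, and the sites of $F(Q)$ are at distance at least $4r(Q)$ from its center. So Lemma 6 applies to $F(Q)$ for queries in $Q$. This list is empty at the root, which is the only node that receives queries from outside its cube.

If $\rho(Q)>0$, then Lemma 6 applies to $I(Q)$ by (2). Otherwise, $I(Q)$ has at most one site, which we store directly. The lists are discarded once the tables are built.

A query finds its node in $O(d\log(C^dn))=O(d\log n+d^2)$ time. It searches both tables and returns the better site. The approximation factor is at most $(1+\varepsilon/3)^2\le1+\varepsilon$. The size bounds follow from Lemma 7. In case (a), building the tables takes $O_d(n/\varepsilon^{3d/2+2})$ time. ∎

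## 4 A Lower Bound for Explicit Diagrams

Let $\mathcal R$ be a family of subsets of $\mathbb R^d$. An *explicit diagram* is a cover of $\mathbb R^d$ by cells from $\mathcal R$. Each cell has a list of sites that contains an $\varepsilon$-NN of every point in the cell.

Differences of cubes, ellipsoids, and polyhedra with polynomially many facets all form families of VC-dimension polynomial in $d$. For constant $\varepsilon$ and large $d$, the following theorem covers them all.

**Theorem 10.** *Let $d\ge2$, $\varepsilon^2d\ge24\ln d$ and $n\ge e^{\varepsilon^2d/2}$, and put $V=e^{\varepsilon^2d/8}$. Let $\mathcal R$ have VC-dimension at most $V$. There are $n$ sites of unit weight for which every explicit diagram with lists of length at most $V$ has at least $n(c/\varepsilon)^d$ cells.*

*Proof.* We use Sudakov's inequality [27]. There is an absolute constant $c_0\in(0,1]$ such that every finite set $Y$ with pairwise distances at least $\tau$ satisfies
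$$\mathbb E\max_{y\in Y}\langle\gamma,y\rangle\ge c_0\tau\sqrt{\ln|Y|},$$
where $\gamma$ is a standard Gaussian vector.

Set $\tau=8\varepsilon/c_0$. Every site must appear in some list, so there are always at least $n/V\ge ne^{-d}$ cells. This proves the theorem if $\tau>1$, so assume $\tau\le1$.

Let $X$ be a maximal $\tau$-separated subset of $B$. Then $\tau^{-d}\le|X|\le(3/\tau)^d$, and so $|X|+1\le\varepsilon^{-d}$. Let $\mathcal Y$ consist of all intersections of $X$ with one set from $\mathcal R$ and at most $V$ halfspaces. The Sauer–Shelah lemma [27] gives
$$\ln|\mathcal Y|\le(d+2)V\ln(|X|+1)\le2d^2V/\varepsilon .$$

Choose $m=\lceil4d^3V\rceil$ independent, uniformly random unit vectors $u_1,\dots,u_m$ as sites. The assumption $\varepsilon^2d\ge24\ln d$ implies $m\le e^{\varepsilon^2d/2}/8$. Call $x\in X$ *typical* if $\langle u_i,x\rangle\le\varepsilon$ for all $i$.

**Claim 11.** *With probability at least $3/4$, at least half of the points of $X$ are typical.*

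By (1), each point fails to be typical with probability at most $1/8$. The claim follows from Markov's inequality.

**Claim 12.** *With probability at least $3/4$, every $Y\in\mathcal Y$ with $|Y|\ge e^d$ contains a point $y$ with $\langle u_i,y\rangle>7\varepsilon$ for some $i$.*

Fix such a set $Y$, and let $u$ be a uniformly random unit vector. Since $\mathbb E\|\gamma\|\le\sqrt d$, Sudakov's inequality gives $\mathbb E\max_{y\in Y}\langle u,y\rangle\ge8\varepsilon$. The maximum is at most $1$, so it exceeds $7\varepsilon$ with probability at least $\varepsilon$. We have $\varepsilon m\ge4d^2V/\varepsilon$, because $\varepsilon^2d\ge1$. Thus the total failure probability is at most $|\mathcal Y|e^{-\varepsilon m}\le1/4$, which proves the claim.

Fix sites that satisfy both claims, and consider a cell $A$ with list $T$. The set
$$Y=\{y\in X\cap A:\ \langle s,y\rangle\le\varepsilon\text{ for all }s\in T\}$$
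belongs to $\mathcal Y$ and contains all typical points of $A$. Every $y\in Y$ has an $\varepsilon$-NN $s\in T$. For all $i$,
$$2\langle u_i-s,y\rangle=\|y-s\|^2-\|y-u_i\|^2\le3\varepsilon\|y-u_i\|^2\le12\varepsilon ,$$
so $\langle u_i,y\rangle\le7\varepsilon$. By Claim 12, $|Y|<e^d$. By Claim 11, at least $\tau^{-d}/(2e^d)$ cells meet $B$.

Repeat this construction in $\lfloor n/m\rfloor$ unit balls at mutual distance at least $10$, applying it to the corresponding translates of $\mathcal R$. Place the remaining sites far away. Every $\varepsilon$-NN of a point in one of the balls belongs to that ball, so the argument applies to each ball separately. For the same reason, a cell meets at most $V$ of the balls. Since $4mV\le e^d$, the number of cells is at least
$$\frac{n}{2mV}\cdot\frac{\tau^{-d}}{2e^d}\ \ge\ n\Big(\frac{1}{e^2\tau}\Big)^d.\qquad∎$$

In this range of $\varepsilon$, the bound matches the size of the cube-based diagrams of [15] up to a factor $2^{O(d)}$. Theorem 9(a) has the square root of their dependence on $\varepsilon$, with query time $O(d\log n+d^2)$.

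## 5 Arbitrary Convex Bodies: Membership Queries with Optimal Size

Let $d\ge2$, and let $K$ be a convex body with its centroid at the origin. Its gauge is $\|x\|_K=\min\{t\ge0:x\in tK\}$. Its polar is $K^\circ=\{u:\langle u,x\rangle\le1\text{ for all }x\in K\}$. Every $u\in K^\circ$ satisfies $\langle u,x\rangle\le\|x\|_K$.

Rounding $K$ by John's theorem and then using a Euclidean grid would cost a factor $d^{O(d)}$ in size. We avoid this loss because Lemma 4 requires no Lipschitz bound. It suffices that $K$ and $K^\circ$ have small covering numbers.

**Lemma 13 (Position).** *After an invertible linear map, the body $L=K+K^\circ+B$ can be covered by $C^d$ unit balls.*

*Proof.* Let $K_0=K\cap-K$. Milman's theorem on $M$-ellipsoids [24, Ch. 7] states that every origin-symmetric convex body has a linear image such that the image and its polar are each covered by $C^d$ unit balls. Put $K_0$ in this position.

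Milman and Pajor [20] proved $\operatorname{Vol}(K_0)\ge2^{-d}\operatorname{Vol}(K)$. A maximal packing of translates of $K_0/2$ with centers in $K$ lies in $\frac32K$, so it has at most $6^d$ members. Hence $6^d$ translates of $K_0$ cover $K$. Also $K^\circ\subseteq K_0^\circ$. Adding the covers shows that $L$ is covered by $C^d$ balls of radius $3$, and hence by $C^d$ unit balls. ∎

Assume this position. Then $B\subseteq L\subseteq C^dB$ and $\operatorname{Vol}(L)\le C^d\operatorname{Vol}(B)$.

We tabulate $f(x)=\frac12\|x\|_K^2$. Its subgradients at $x$ are the vectors $tu$ with $t=\|x\|_K$, $u\in K^\circ$ and $\langle u,x\rangle=t$. The $0$-entry for $z$ therefore has the form
$$\ell(y)=t\langle u,y\rangle-t^2/2,\qquad z=x+tu.$$
We represent it by $(t,u)$. Since $z\in t(K+K^\circ)$, we have $\|z\|_L\le t$. For $\lambda>0$, the pair $(\lambda t,u)$ is a $0$-entry for $\lambda z$. This homogeneity saves one dimension.

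**Lemma 14 (Homogeneous table).** *For $\delta\in(0,1/2]$, there is a table of size $O_d(\delta^{-(d-1)})$ with the following property. Given any $y\in\mathbb R^d$, it returns in $O(d^2)$ time a point $z$ and a $0$-entry $(t,u)$ for $z$ with $\|z-y\|\le2\delta t$.*

*Proof.* Choose integers $i_0<i_1$ with $i_1-i_0=O(d)$, such that $2^{i_0}\le1/\sqrt d$ and $2^{i_1}$ exceeds the norm of every point of $L$. Consider the $O(d^2)$ hyperplanes $\{z:z_j=\pm2^i\}$ with $1\le j\le d$ and $i_0\le i\le i_1$.

In each hyperplane, take a $(d-1)$-dimensional $\delta$-grid. For every cube that meets $L$, store the $0$-entry for its center. By Lemmas 1 and 13, the total size is $O_d(\delta^{-(d-1)})$.

For $y=0$, return $z=0$ and $(t,u)=(0,0)$. Otherwise, choose $j$ with $|y_j|$ maximal, and look up all points $y^{(i)}=2^iy/|y_j|$ in their hyperplanes. The lookup succeeds for $i_0$, because $y^{(i_0)}\in B$. It fails for $i_1$.

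Let $i$ be the largest successful index. Then $2y^{(i)}\notin L$, so $y=\lambda y^{(i)}$ with $\lambda<2\|y\|_L$. Scale the center of the cube and its entry by $\lambda$ to obtain $z$ and $(t,u)$. Then
$$\|z-y\|\le\lambda\delta/2\le\delta\|y\|_L .$$
Since $B\subseteq L$, we also have $\|y\|_L\le\|z\|_L+\|y-z\|\le t+\delta\|y\|_L$. Hence $\|y\|_L\le2t$. ∎

**Theorem 15.** *For every convex body $K\subset\mathbb R^d$ with centroid at the origin and every $\varepsilon\in(0,1/2]$, there is a structure of size $O_d(\varepsilon^{-(d-1)/2})$ with the following property. Given $q\in\mathbb R^d$, it returns in $O(d^4\log(d/\varepsilon))$ time a vector $u\in K^\circ$ with*
$$(1-\varepsilon)\|q\|_K\le\langle u,q\rangle\le\|q\|_K .$$
*In particular, it either certifies that $(1-\varepsilon)q\in K$ or returns a hyperplane separating $q$ from $K$.*

*Proof.* Store the linear map of Lemma 13 and the table of Lemma 14 with $\delta=\sqrt{\varepsilon/8}$. Let $q\ne0$ and $\tau=\|q\|_K$, and fix a subgradient $p^*\in\tau K^\circ$ of $f$ at $q$.

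For a guess $g$, look up $y=q+g$ to obtain $z$ and $(t,u)$. Call $g$ good if $\langle u,q\rangle\ge(1-\varepsilon)\tau$. If $g$ is not good, then
$$f(q)-\ell(q)\ \ge\ \frac{\tau^2+t^2}{2}-(1-\varepsilon)t\tau\ \ge\ \frac\varepsilon2(\tau^2+t^2)=:\sigma^2 .$$
We have $\|z-y\|\le2\delta t\le\sigma$. Lemma 4, applied with $\eta=0$ and with $\sigma$ in place of $\delta$, shows that $a=q-z+tu$ is a $\sigma$-cut. Since $\sigma\ge\delta\tau$, it is also a $\delta\tau$-cut.

It remains to supply a starting ellipsoid. John's theorem [10] gives an ellipsoid $E_L\supseteq L$ of volume at most $d^d\operatorname{Vol}(L)$. Applied to $K_0$, and combined with the inclusion $-K\subseteq dK$ for centered bodies, it also gives a centered ellipsoid $J$ with $J\subseteq K\subseteq d^{3/2}J$. We store both.

The query computes $\tau'=\|q\|_J\in[\tau,d^{3/2}\tau]$. Then
$$p^*+\delta\tau B\subseteq\tau L\subseteq\tau'E_L ,$$
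and the ratio of the volumes of the last and first sets is at most $(Cd^{5/2}/\delta)^d$. By Lemma 2, one of $O(d^2\log(d/\varepsilon))$ guesses is good. Each guess takes $O(d^2)$ time. Return the vector $u$ with the largest $\langle u,q\rangle$ among those read. ∎

The usual counting argument shows that the size is optimal up to a factor $2^{O(d)}$ and the word length. Let $\varepsilon\le1/4$, and take an origin-symmetric set $X$ of at least $(c/\varepsilon)^{(d-1)/2}$ unit vectors with pairwise inner products at most $1-2\varepsilon$. For a symmetric subset $U\subseteq X$, let $K_U=\operatorname{conv}(U\cup(1-2\varepsilon)B)$. The gauge of $K_U$ equals $1$ on $U$ and is at least $1/(1-2\varepsilon)$ on $X\setminus U$. The answers therefore determine $U$, so $|X|/2$ bits are necessary.

## Appendix A: Related Work on Approximate Voronoi Diagrams and Convex Approximation

Har-Peled [16] introduced approximate Voronoi diagrams. Arya and Malamatos [7] obtained linear size, and Arya, Malamatos and Mount [8] gave space-time tradeoffs. Weighted sites were treated by Har-Peled and Kumar [18] and then in [15]. The lower bounds in [7, 15] concern axis-parallel cells and small $\varepsilon$. Theorem 10 addresses general cells in the complementary regime of large $d$.

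For constant $d$, Arya, da Fonseca and Mount [5] reached the exponent $d/2$ with a hierarchy of Macbeath regions. Recent variants [2, 3] retain their size bounds and also assume constant dimension.

In high dimension, the randomized structure of Kushilevitz, Ostrovsky and Rabani [19] has size $n^{O(1/\varepsilon^2)}$, up to polynomial factors in $d$. Theorem 9(b) meets this bound at $d=\Theta(\log(n)/\varepsilon^2)$. Andoni, Indyk and Pătraşcu [4] showed that this exponent is necessary for a constant number of probes.

Sampling a convex surface by the sum of a point and its normal, at resolution $\sqrt\varepsilon$, goes back to Dudley [12] and to Bronshtein and Ivanov [11]. For functions, this is the parametrization of Minty and Moreau [21, 22]. The update $g\leftarrow g+a$ is an inexact proximal point step [25] for the conjugate function. Solodov and Svaiter [26] used such steps to produce separating hyperplanes. Our contribution is to use these cuts to search the stored sample, which replaces geometric point location.

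Naszódi, Nazarov and Ryabogin [23] obtained polytopes with $2^{O(d)}/\varepsilon^{(d-1)/2}$ vertices by random sampling; see also [6]. Their result concerns size only. The vectors $u$ stored in Theorem 15 define an approximating polytope with that many facets, and they can be searched in polynomial time.

## Appendix B: Proofs for the Tree and its Lists

*Proof of Lemma 7.* Let $Q'$ be a child of $Q$, and write $r'=r(Q')$.

If $\rho(Q)\ge r(Q)/2$, then $r'=r(Q)/2$. Every point of $N(Q)$ is then within distance $6r(Q)=12r'$ of every point of $Q$. Otherwise $\rho(Q)<2r'$. The distance between a site of $S(Q)$ and a point of $Q'$ is then at most $\rho(Q)/2+8\rho(Q)+r'\le18r'$. This proves the second statement.

To count the nodes, define sets $Y_j$ for $j\in\mathbb Z$. Let $Y_j=S$ for all sufficiently small $j$. After that, let $Y_j$ be a maximal subset of $Y_{j-1}$ with pairwise distances at least $2^j$. Every site is within distance $2^{j+1}$ of $Y_j$. All sites $y$ but one have a last index $j(y)$ with $y\in Y_{j(y)}$.

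The set $S(Q)$ contains two sites at distance at least $\rho(Q)/\sqrt d\ge r'/\sqrt d$. Let $j$ be maximal with $2^j\le r'/(8\sqrt d)$. The points of $Y_j$ nearest to these two sites are distinct. Both are within distance $19r'$ of every point of $Q'$, so they are at most $38r'$ apart. Hence one of them, say $y$, satisfies
$$\frac{r'}{16\sqrt d}<2^{j(y)}\le38r' .$$
Charge $Q'$ to $y$. Each site is charged by cubes of $O(\log(2d))$ different sizes. By Lemma 1, it is charged by at most $C^d$ cubes of each size. Distinct nodes are distinct cubes, so there are $O_d(n)$ nodes. ∎

*Proof of Lemma 8.* We build the tree from the root. The values $o(Q)$ and $\rho(Q)$ follow from $C^d$ bounding-box queries in canonical cubes, and the children of $Q$ can be listed in $C^d$ time.

**The list $I(Q)$.** If $\rho(Q)=0$, let $I(Q)=S(Q)$. Otherwise, consider the largest canonical cubes of diameter at most $\varepsilon\rho(Q)$. Take a heaviest site from each such cube that meets the ball of radius $\rho(Q)/2$ around $o(Q)$. This gives $O_d(\varepsilon^{-d})$ sites, all within distance $\rho(Q)$ of $o(Q)$.

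Every $s\in S(Q)$ has a representative $s'\in I(Q)$ with $w_{s'}\ge w_s$ and $\|s-s'\|\le\varepsilon\rho(Q)$. If $Q$ is the node of $q$, then $\|q-s\|\ge\rho(Q)$ by (2). Hence $d_{s'}(q)\le(1+\varepsilon)d_s(q)$.

**The list $F(Q)$.** Let $m$ be the smallest power of two with $m\ge1/\varepsilon$. Split each node into $m^d$ canonical subcubes, called *pixels*. For a pixel $P$, let $U_P(s)=\sup_{x\in P}d_s(x)$, which takes $O(d)$ time to compute.

Whenever $S(Q)\ne S$, we assign to each pixel $P$ of $Q$ a site $\beta(P)\notin S(Q)$ such that
$$U_P(\beta(P))\le(1+\varepsilon)\,d_s(q)\qquad\text{for all }q\in P\text{ and }s\in S\setminus S(Q).\tag{3}$$
The list $F(Q)$ consists of these sites. It is empty if $S(Q)=S$, which includes the root.

Let $Q'$ be a child of $Q$, with diameter $r'$. Each pixel $P'$ of $Q'$ lies in a pixel $P$ of $Q$. Choose $\beta(P')$ to minimize $U_{P'}$ among the following candidates:

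- the site $\beta(P)$, if it is defined;
- a heaviest site from each canonical cube of diameter $r'/m$ that lies outside $N(Q')$ and within distance $18r'$ of $Q'$.

No candidate belongs to $S(Q')$. For $s\notin S(Q)$, condition (3) is inherited without loss, because $U_{P'}\le U_P$. For $s\in S(Q)\setminus S(Q')$, Lemma 7 shows that the small cube containing $s$ contributes a candidate $s'$. Every $q\in P'$ has $\|q-s\|\ge4r'$, so
$$U_{P'}(s')\le\frac{\|q-s\|+2\varepsilon r'}{w_s}\le(1+\varepsilon)\,d_s(q).$$
Thus (3) holds for $Q'$.

A nearest site of a query either lies in $S(Q)$ or does not, so one of the two lists contains an $\varepsilon$-NN. Each node has $O_d(\varepsilon^{-d})$ pixels and candidates, and takes $O_d(\varepsilon^{-d}\log n+\varepsilon^{-2d})$ time. Lemma 7 gives the total. ∎
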